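\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\one}{\mathbf{1}}

\title{A single-exponential bound for Howard's policy iteration on deterministic MDPs and games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Howard's policy iteration solves a deterministic Markov decision process with $n$ states in fewer than $n\cdot 2^n$ iterations, whatever the number of actions, the rewards and the discount factor. The best previous bound of this kind was roughly $(k/e)^n$ for $k$ actions per state, which is $2^{\Theta(n\log n)}$ on dense graphs. Together with a recent lower bound of Zhong and Ye, our result shows that the worst-case number of iterations is $2^{\Theta(n)}$.

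The proof attaches to an iteration a short \emph{signature}. It records how often each state is chosen as a successor, but not by which states. We show that signatures never repeat, however ties are broken.

The same idea handles the mean payoff and the cycle ratio versions of Howard's algorithm. For strategy iteration on deterministic two-player discounted games it gives $O(n\cdot 2.619^n)$ iterations. For stochastic games whose transition probabilities are multiples of $1/q$ it gives $(e(q+1))^n$ iterations.
\end{abstract}

\section{Introduction}

We study \textbf{Howard's policy iteration}~\cite{howard} and its two-player version, \textbf{strategy iteration}. Our main object is a \emph{deterministic Markov decision process} (DMDP). This is a finite directed graph, possibly with loops and parallel edges, in which every node has an out-going edge and every edge $e$ has a real reward $w(e)$. Nodes are also called \emph{states}, and edges are also called \emph{actions}. A \emph{policy} selects one out-going edge at each state. From any starting state it produces an infinite path $e_1,e_2,e_3,\ldots$, and we want a policy that maximizes the payoff of this path for all starting states at once.

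We consider three payoffs.
\begin{itemize}
\item The \textbf{discounted} payoff is $\sum_{i\ge1}\lambda^{i-1}w(e_i)$, where $\lambda\in(0,1)$ is a part of the input.
\item The \textbf{mean payoff} is $\lim_{j\to\infty}\bigl(w(e_1)+\ldots+w(e_j)\bigr)/j$.
\item The \textbf{ratio} payoff is $\lim_{j\to\infty}\bigl(w(e_1)+\ldots+w(e_j)\bigr)/\bigl(d(e_1)+\ldots+d(e_j)\bigr)$, where each edge $e$ also has a duration $d(e)>0$.
\end{itemize}
In one iteration Howard's algorithm evaluates the current policy and lets all states simultaneously move to an action that is best according to this evaluation. A state whose current action is already best keeps it. The algorithm stops when no state moves, and then the policy is optimal. We ask how many iterations this can take. Throughout, $n$ is the number of states and $m$ is the number of actions.

\bigskip

\textbf{Motivation.} Howard's algorithm is a standard method for Markov decision processes (MDPs)~\cite{puterman}. On DMDPs its variants are among the fastest practical algorithms for the optimal cycle mean and cycle ratio~\cite{cochet,dasdan}. DMDPs can be solved in strongly polynomial time by other methods, such as the simplex method with Dantzig's rule~\cite{postye}. Even deterministic two-player discounted games can now be solved with polynomially many arithmetic operations, see~\cite[Theorem 2]{lxf}. Our results therefore concern the behavior of this particular algorithm, not the complexity of the underlying problems.

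\bigskip

\textbf{Lower bounds.} Exponential lower bounds were obtained by Friedmann~\cite{friedmann} for two-player games and by Fearnley~\cite{fearnley} for stochastic MDPs. For DMDPs only quadratic lower bounds were known for a long time~\cite{hz,asadi}. Recently Zhong and Ye~\cite{zy} constructed, for every $j\ge3$, a discounted DMDP with $118j+9$ states and at most two actions per state on which Howard's algorithm makes $\Omega(2^j)$ iterations. They also proved a $2^{\Omega(n)}$ lower bound for the mean payoff.

\bigskip

\textbf{Upper bounds for discounted DMDPs.} The number of iterations is $O\bigl(\frac{m}{1-\lambda}\log\frac{n}{1-\lambda}\bigr)$ by the work of Ye~\cite{ye} and Hansen et al.~\cite{hmz}. For DMDPs whose rewards have a fixed bit-size it is subexponential regardless of $\lambda$~\cite{mk}.

We are interested in bounds that depend neither on $\lambda$ nor on the rewards. With $k$ actions per state there are $k^n$ policies, and Mansour and Singh~\cite{ms} proved a bound of $O(k^n/n)$ for all MDPs. The state of the art for DMDPs is due to Goenka et al.~\cite{goenka}. By counting cycles in digraphs they obtain $\mathrm{poly}(n,k)\cdot\beta(k)^n$, where $\beta(2)=(1+\sqrt5)/2$ and $\beta(k)=((k+1)!)^{1/(k+1)}\sim k/e$ for $k\ge3$. On a complete graph this is about $n!$. So it was open whether the worst case is single-exponential in $n$, or whether the base of the exponent must grow with the number of actions. Our main result answers this question.

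\begin{theorem}
\label{thm:main}
On a discounted DMDP with $n$ states Howard's algorithm makes fewer than $n\cdot2^n$ iterations. This holds for any number of actions, any real rewards, any discount factor, any initial policy and any way of choosing among several best actions.
\end{theorem}

The instances of Zhong and Ye can be padded with isolated loops, so we get the following.

\begin{corollary}
The worst-case number of iterations of Howard's algorithm on discounted DMDPs with $n$ states is $2^{\Theta(n)}$.
\end{corollary}

For a bounded number of actions the base drops below $2$.

\begin{theorem}
\label{thm:degree}
On a discounted DMDP with $n$ states and at most $k<n$ actions per state Howard's algorithm makes $O\bigl(n\cdot(2^{k+1}-1)^{n/(k+1)}\bigr)$ iterations.
\end{theorem}

This improves on~\cite{goenka} for every $k\ge3$. For instance, for $k=3$ the base goes down from $24^{1/4}\approx2.213$ to $15^{1/4}\approx1.968$. For $k=2$ the bound of~\cite{goenka} remains the better one.

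\bigskip

\textbf{Upper bounds for the mean payoff and the ratio payoff.} Here the classical bounds are in terms of the number of policies or of simple cycles, see~\cite{dasdan}. Both numbers can be $2^{\Theta(n\log n)}$. We describe the algorithm for these payoffs in Section~\ref{sec:ratio} and show the following.

\begin{theorem}
\label{thm:ratio}
The bounds of Theorems~\ref{thm:main} and~\ref{thm:degree} also hold for the mean payoff. For the ratio payoff Howard's algorithm makes $O(n\cdot2^n\cdot m^2\log m)$ iterations.
\end{theorem}

\bigskip

\textbf{Upper bounds for games.} In a turn-based game some states belong to a second player, $\Min$, who minimizes the payoff. Strategy iteration~\cite{hk,condon,puri} runs Howard's algorithm for the first player, $\Max$, and evaluates each of his strategies against a best response of $\Min$. As far as we know, no $2^{o(n\log n)}$ bound valid for all rewards and discount factors was known even for deterministic games.

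\begin{theorem}
\label{thm:games}
On a deterministic discounted game with $n$ states strategy iteration makes at most $n\cdot\varphi^{2n+1}=O(n\cdot2.619^n)$ iterations, where $\varphi=(1+\sqrt5)/2$. If every action of $\Max$ leads to a state of $\Min$, it makes at most $2^{n-1}$ iterations.
\end{theorem}

Our last result allows random transitions. It applies to all \emph{stopping} games (see Section~\ref{sec:prelim}), and in particular to discounted MDPs.

\begin{theorem}
\label{thm:stoch}
Consider strategy iteration on a stopping game with $n$ states, of which $n_1\ge1$ belong to $\Max$.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item If the actions of $\Max$ have at most $r$ distinct transition vectors, then there are at most $\binom{n_1+r-1}{n_1}$ iterations.
\item If the game is discounted and all transition probabilities in the actions of $\Max$ are multiples of $1/q$ for a positive integer $q$, then there are at most $(e(q+1))^n$ iterations.
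\end{enumerate}
\end{theorem}

\begin{remark}
In a simple stochastic game randomness is confined to special vertices, so the players' own moves are deterministic. Hence by \textbf{(a)} strategy iteration makes fewer than $4^n$ iterations on a stopping simple stochastic game with $n$ vertices in total, for arbitrary out-degrees and arbitrary probabilities. For these games Auger et al.~\cite{auger} proved a different bound, which depends on the common denominator of the probabilities and on the number of random vertices.
\end{remark}

\subsection{Our technique}

Like Goenka et al.~\cite{goenka}, we measure the progress of the algorithm by the cycles that it creates. The difference is that we do not count all cycles of the graph, because most of them can never be created.

Let $X$ be the vector of values of the current policy. In the next policy each state $v$ takes an edge $e=(v,u)$ maximizing $w(e)+\lambda X(u)$. Suppose that these edges form a cycle $C$ on a set of states $U$, and let $C'$ be any other cycle on the same set. Compare the edge of $C$ with the edge of $C'$ at each state and add up over $U$. Both cycles enter every state of $U$ exactly once, so $X$ cancels, and we get $w(C)\ge w(C')$. Thus the set $U$ determines the total reward of $C$. This suggests counting sets of states, of which there are $2^n$, in place of cycles, of which there can be more than $(n-1)!$.

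The cancellation works for any two choices of actions that send the same total mass to each state. As a static fact this is well known. It is complementary slackness for the transportation problem. In tropical geometry it says that a maximal cell of a tropical hyperplane arrangement is determined by its \emph{coarse type}, see Dochtermann et al.~\cite[Theorem 2.9]{djs}. We are not aware of an earlier application to policy iteration.

Two things are needed to turn this fact into our bounds. First, the algorithm may meet ties, and then the cancellation does not determine the actions. Second, applying it to the whole policy gives only about $4^n$. Lemma~\ref{lem:key} takes care of both. It says that for each iteration we may select \emph{any} set of states that the new play cannot leave and in which some state has just moved. The signatures of the selected sets are then automatically distinct. Selecting all states gives Theorem~\ref{thm:stoch}, selecting a cycle gives Theorem~\ref{thm:main}, and selecting a path that runs into a cycle gives Theorem~\ref{thm:games}.

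For the ratio payoff one set of states can carry several cycles during a run. We show that these cycles progress at least as fast as the iterates of Newton's method, and then we use Radzik's analysis~\cite{radzik} of that method.

\section{Preliminaries}
\label{sec:prelim}

For $U\subseteq V$ we denote by $\one_U\in\mathbb{R}^V$ the characteristic vector of $U$. Inequalities between vectors are coordinate-wise. All cycles are simple.

\subsection{Games and MDPs}

A \emph{game} consists of a set $V=V_\Max\sqcup V_\Min$ of $n$ states and of disjoint finite non-empty sets of actions $\Act(v)$, $v\in V$. An action $a$ has a reward $w(a)\in\mathbb{R}$ and a \emph{transition vector} $p(a)\in[0,1]^V$ whose coordinates sum to at most $1$. The missing mass is the probability that the play stops. For $X\in\mathbb{R}^V$ we put
\[
Q_X(a)=w(a)+\langle p(a),X\rangle .
\]

A strategy $\sigma$ of $\Max$ selects an action at each state of $V_\Max$, and a strategy $\tau$ of $\Min$ does the same for $V_\Min$. A pair $\pi=(\sigma,\tau)$ thus selects an action $\pi(v)$ at every state. Let $P_\pi$ be the matrix with rows $p(\pi(v))$. We assume that the game is \emph{stopping}, i.e., that $P_\pi^j\to0$ as $j\to\infty$ for every $\pi$. Then the system
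\[
X(v)=Q_X(\pi(v)),\qquad v\in V,
\]
has a unique solution $X^\pi$, the vector of \emph{values} of $\pi$. A set $U\subseteq V$ is \emph{closed under $\pi$} if for all $v\in U$ the vector $p(\pi(v))$ vanishes outside $U$.

A game is \emph{discounted} if for some $\lambda\in(0,1)$ each $p(a)$ is $\lambda$ times a probability vector. The coordinates of these probability vectors are the \emph{transition probabilities}. A discounted game is always stopping. It is \emph{deterministic} if each $p(a)$ has the form $\lambda\one_{\{u\}}$. In this case we view an action $a\in\Act(v)$ as an edge from $v$ to $u$. An MDP is a game with $V_\Min=\emptyset$, and its strategies are called policies.

\subsection{Strategy iteration}

A strategy $\tau$ is a \emph{best response} to $\sigma$ if $X=X^{(\sigma,\tau)}$ satisfies $X(v)=\min_{a\in\Act(v)}Q_X(a)$ for all $v\in V_\Min$. It is classical that a best response exists and that Algorithm~\ref{alg} outputs an optimal strategy, see~\cite{condon,hmz,puterman}. For an MDP there is no $\tau_t$ to compute, and Algorithm~\ref{alg} is Howard's algorithm.

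\medskip

\begin{algorithm}[H]
\caption{Strategy iteration}
\label{alg}
take any strategy $\sigma_0$ of $\Max$\;
\For{$t=0,1,2,\ldots$}{
find a best response $\tau_t$ to $\sigma_t$\;
$\pi_t\gets(\sigma_t,\tau_t)$,\quad $X_t\gets X^{\pi_t}$,\quad $Q_t\gets Q_{X_t}$\;
$I\gets\{v\in V_\Max : X_t(v)<\max_{a\in\Act(v)}Q_t(a)\}$\;
\lIf{$I=\emptyset$}{output $\sigma_t$ and stop}
for $v\in I$, let $\sigma_{t+1}(v)$ be any action in $\Act(v)$ maximizing $Q_t$\;
for $v\in V_\Max\setminus I$, let $\sigma_{t+1}(v)=\sigma_t(v)$\;
}
\end{algorithm}

\medskip

For $t\ge1$, \emph{iteration $t$} is the passage from $\sigma_{t-1}$ to $\sigma_t$. A state is \emph{switched} in this iteration if its action changes. Every iteration switches at least one state. By the definition of the algorithm, for $t\ge1$ we have
\begin{align}
\label{eq:max}
Q_{t-1}(\sigma_t(v))&=\max_{a\in\Act(v)}Q_{t-1}(a)\ge X_{t-1}(v) &&\text{for } v\in V_\Max,\\
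\label{eq:min}
Q_{t-1}(a)&\ge X_{t-1}(v) &&\text{for } v\in V_\Min,\ a\in\Act(v).
\end{align}
The inequality in \eqref{eq:max} is strict if and only if $v$ is switched in iteration $t$.

The next two lemmas are standard.

\begin{lemma}
\label{lem:compare}
Let $U$ be closed under $\pi$, and let $X\in\mathbb{R}^V$ satisfy $Q_X(\pi(v))\ge X(v)$ for all $v\in U$. Then $X^\pi(v)\ge Q_X(\pi(v))$ for all $v\in U$.
\end{lemma}

\begin{proof}
Restrict all vectors to $U$, and let $P$ be the restriction of $P_\pi$ to $U\times U$. Put $z(v)=Q_X(\pi(v))-X(v)\ge0$. Since $U$ is closed, $X^\pi-X=z+P(X^\pi-X)$. The matrix $P$ is non-negative and $P^j\to0$, so $X^\pi-X=z+Pz+P^2z+\ldots\ge z$.
\end{proof}

\begin{lemma}
\label{lem:monotone}
For $t\ge1$ we have $X_t\ge X_{t-1}$. Moreover, $X_t(v)\ge\max_{a\in\Act(v)}Q_{t-1}(a)$ for all $v\in V_\Max$. In particular, $X_t(v)>X_{t-1}(v)$ if $v$ is switched in iteration $t$.
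\end{lemma}

\begin{proof}
By \eqref{eq:max} and \eqref{eq:min}, Lemma~\ref{lem:compare} applies to $\pi=\pi_t$, $U=V$ and $X=X_{t-1}$. It gives $X_t(v)\ge Q_{t-1}(\pi_t(v))\ge X_{t-1}(v)$ for all $v$. The remaining claims follow from \eqref{eq:max}.
\end{proof}

\section{Signatures of iterations}
\label{sec:signatures}

In this section we fix a run of Algorithm~\ref{alg} on an arbitrary stopping game. In Subsection~\ref{subsec:key} we prove the lemma on which our bounds for Algorithm~\ref{alg} rest. In Subsection~\ref{subsec:stoch} we derive Theorem~\ref{thm:stoch} from it.

\subsection{Why signatures do not repeat}
\label{subsec:key}

A set $U\subseteq V$ is a \emph{witness} for iteration $t$ if
\begin{itemize}
\item $U$ is closed under $\pi_t$;
\item $U$ contains a state that is switched in iteration $t$.
\end{itemize}
The \emph{signature} of this witness is the pair
\[
\Bigl(A,\ \sum_{v\in A}p(\sigma_t(v))\Bigr),\qquad\text{where } A=U\cap V_\Max .
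\]
Note that a signature mentions neither the rewards nor the states and actions of $\Min$, except as destinations.

\begin{lemma}
\label{lem:key}
Witnesses for different iterations have different signatures.
\end{lemma}

\begin{proof}
Let $1\le s<t$, let $U$ be a witness for iteration $s$, and let $U'$ be a witness for iteration $t$. Assume that their signatures coincide. That is, $U\cap V_\Max=U'\cap V_\Max=A$, and
\[
\sum_{v\in A}p(\sigma_s(v))=\sum_{v\in A}p(\sigma_t(v)).
\]
Then the quantity
\[
D=\sum_{v\in A}\bigl(Q_X(\sigma_s(v))-Q_X(\sigma_t(v))\bigr)
\]
is the same for all $X\in\mathbb{R}^V$. For $X=X_{s-1}$ every summand is non-negative by \eqref{eq:max}, so $D\ge0$. For $X=X_{t-1}$ every summand is non-positive, again by \eqref{eq:max}. Hence for $X=X_{t-1}$ all summands are zero:
\begin{equation}
\label{eq:tie}
Q_{t-1}(\sigma_s(v))=Q_{t-1}(\sigma_t(v))\qquad\text{for all } v\in A.
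\end{equation}

We claim that $Q_{t-1}(\pi_s(v))\ge X_{t-1}(v)$ for all $v\in U$. For $v\in A$ this follows from \eqref{eq:tie} and \eqref{eq:max}. For $v\in U\setminus A$ it follows from \eqref{eq:min}. As $U$ is closed under $\pi_s$, Lemma~\ref{lem:compare} gives
\[
X_s(v)\ge Q_{t-1}(\pi_s(v))\qquad\text{for all } v\in U .
\]

Now take a state $v\in U'$ that is switched in iteration $t$. It belongs to $V_\Max$, so $v\in A\subseteq U$. Therefore
\[
X_s(v)\ge Q_{t-1}(\sigma_s(v))=Q_{t-1}(\sigma_t(v))>X_{t-1}(v).
\]
But $s\le t-1$, so $X_s\le X_{t-1}$ by Lemma~\ref{lem:monotone}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stoch}}
\label{subsec:stoch}

The set $V$ is a witness for every iteration. By Lemma~\ref{lem:key}, the number of iterations is at most the number of distinct vectors of the form
\begin{equation}
\label{eq:sum}
\sum_{v\in V_\Max}p(\sigma(v)),
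\end{equation}
where $\sigma$ is a strategy of $\Max$.

\textbf{Proof of (a).} The vector \eqref{eq:sum} is determined by how many times each of the $r$ transition vectors occurs in the sum. These multiplicities are non-negative integers adding up to $n_1$, so there are at most $\binom{n_1+r-1}{n_1}$ possibilities.

\textbf{Proof of (b).} After multiplication by $q/\lambda$, the vector \eqref{eq:sum} consists of $n$ non-negative integers adding up to $qn_1$. The number of such vectors is
\[
\binom{qn_1+n-1}{n-1}\le\binom{(q+1)n}{n}\le(e(q+1))^n .
\]

\section{$n\cdot2^n$ bound for discounted DMDPs}
\label{sec:dmdp}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:degree}. The edges of a policy form disjoint cycles together with paths leading into them. We call a cycle of $\sigma_t$ \emph{new} if it contains a state switched in iteration $t$, or equivalently if it is not a cycle of $\sigma_{t-1}$. We then say that iteration $t$ \emph{creates} this cycle. Let $K$ be the number of iterations that create a cycle. The argument has two parts:
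\begin{itemize}
\item we show that $K\le2^n-1$, see Subsection~\ref{subsec:few};
\item we show that the run has fewer than $n(K+1)$ iterations, see Subsection~\ref{subsec:often}.
\end{itemize}
Together they give Theorem~\ref{thm:main}. In Subsection~\ref{subsec:degree} we sharpen the first part to obtain Theorem~\ref{thm:degree}.

\subsection{Why few cycles are created}
\label{subsec:few}

\begin{lemma}
\label{lem:once}
For each non-empty $U\subseteq V$, at most one iteration creates a cycle whose set of states is $U$.
\end{lemma}

\begin{proof}
If iteration $t$ creates such a cycle, then $U$ is a witness for this iteration. The cycle enters each of its states once, so the signature of the witness is $(U,\lambda\one_U)$. This pair does not depend on $t$, and Lemma~\ref{lem:key} applies.
\end{proof}

In particular, $K\le2^n-1$.

\subsection{Why cycles are created often}
\label{subsec:often}

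The idea of the next lemma is known: as long as no cycle is created, Howard's algorithm is at least as fast as the Bellman--Ford algorithm (compare~\cite{madani,hz}). We give a proof that can be reused in Section~\ref{sec:ratio}.

For an edge $e$ put $f_e(x)=w(e)+\lambda x$. We use only the following properties of the run.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item Each $f_e$ is increasing. If $e=\sigma_t(v)$ leads to $u$, then $X_t(v)=f_e(X_t(u))$.
\item For $t\ge1$ and for every edge $e$ from $v$ to $u$ we have $X_t(v)\ge f_e(X_{t-1}(u))$. Moreover, $X_t\ge X_{t-1}$ and $X_t\ne X_{t-1}$.
\item If a cycle of $\sigma_t$ is not new, then $X_t$ and $X_{t-1}$ agree on it.
\end{enumerate}
Property \textbf{(P1)} is the definition of the values, and \textbf{(P2)} is Lemma~\ref{lem:monotone}. Property \textbf{(P3)} holds because the values on a cycle depend only on this cycle.

\begin{lemma}
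\label{lem:often}
Among any $n$ consecutive iterations at least one creates a cycle.
\end{lemma}

\begin{proof}
Assume that none of the iterations $t+1,\ldots,t+n$ creates a cycle. For a state $v$ let $\delta(v)\le n-1$ be the number of edges that $\sigma_{t+n}$ traverses from $v$ before it reaches one of its cycles. We prove by induction on $\delta(v)$ that
\begin{equation}
\label{eq:depth}
X_{t+\delta(v)}(v)\ge X_{t+n}(v).
\end{equation}

If $\delta(v)=0$, then $v$ lies on a cycle of $\sigma_{t+n}$. By our assumption this cycle belongs to each of $\sigma_{t+n},\sigma_{t+n-1},\ldots,\sigma_t$. So $X_t(v)=X_{t+n}(v)$ by \textbf{(P3)}.

If $\delta(v)>0$, let $e=\sigma_{t+n}(v)$ lead to $u$. Then $\delta(u)=\delta(v)-1$. By \textbf{(P2)}, the induction hypothesis and \textbf{(P1)},
\[
X_{t+\delta(v)}(v)\ge f_e\bigl(X_{t+\delta(u)}(u)\bigr)\ge f_e\bigl(X_{t+n}(u)\bigr)=X_{t+n}(v).
\]

Values never decrease, so \eqref{eq:depth} implies $X_{t+n-1}\ge X_{t+n}$. This contradicts \textbf{(P2)}.
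\end{proof}

The $K$ iterations that create a cycle split the other iterations into at most $K+1$ blocks, each of length at most $n-1$. So the total number of iterations is at most
\begin{equation}
\label{eq:total}
K+(K+1)(n-1)<n(K+1).
\end{equation}
With $K\le2^n-1$ this proves Theorem~\ref{thm:main}.

\subsection{Improving the base for $k$ actions}
\label{subsec:degree}

Let $\mathcal{F}$ be the family of all sets $U$ with $|U|\ge2$ such that the graph has a cycle whose set of states is $U$. By Lemma~\ref{lem:once} we have $K\le n+|\mathcal{F}|$. In view of \eqref{eq:total}, Theorem~\ref{thm:degree} reduces to the following lemma. Its proof adapts an argument that Bj\"orklund et al.~\cite{bhkk} gave for undirected graphs.

\begin{lemma}
If every state has at most $k<n$ out-going edges, then $|\mathcal{F}|\le(2^{k+1}-1)^{n/(k+1)}$.
\end{lemma}

\begin{proof}
We use Shearer's inequality~\cite{shearer}: if every element of $V$ lies in at least $c$ of the sets $B_1,\ldots,B_j\subseteq V$, then any family $\mathcal{F}$ of subsets of $V$ satisfies
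\[
|\mathcal{F}|^c\le\prod_{i=1}^j|\{U\cap B_i : U\in\mathcal{F}\}| .
\]

For $v\in V$ let $B_v$ consist of $v$ and of all states that have an edge to $v$. Every state lies in at most $k+1$ of these $n$ sets. Since $k+1\le n$, we can enlarge the sets so that every state lies in exactly $k+1$ of them. Then $\sum_v|B_v|=(k+1)n$.

If $v\in U\in\mathcal{F}$, then $U\cap B_v$ also contains the predecessor of $v$ on the corresponding cycle. Hence $U\cap B_v$ is never equal to $\{v\}$, and
\[
|\mathcal{F}|^{k+1}\le\prod_{v\in V}\bigl(2^{|B_v|}-1\bigr)\le(2^{k+1}-1)^n .
\]
The last inequality holds because $\log(2^x-1)$ is concave for $x>0$.
\end{proof}

\section{$O(n\cdot2.619^n)$ bound for deterministic games}

In this section we prove Theorem~\ref{thm:games}. Put $n_1=|V_\Max|$ and $n_2=|V_\Min|$. We may assume that $n_1\ge1$. If every action of $\Max$ leads to $V_\Min$, then Theorem~\ref{thm:stoch}\textbf{(a)} with $r=n_2$ gives $\binom{n-1}{n_1}\le2^{n-1}$ iterations. It remains to treat the general case.

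Lemma~\ref{lem:often} is not available for two players, so we select a witness for \emph{every} iteration. The argument has three steps.

\bigskip

\emph{Step 1. The witness.} Let $v_1$ be a state switched in iteration $t$. Follow the edges of $\pi_t$ from $v_1$ until some state repeats. We obtain distinct states $v_1,\ldots,v_\ell$, and the edge $\pi_t(v_\ell)$ leads to a state $y$ among them. The set $U=\{v_1,\ldots,v_\ell\}$ is a witness for iteration $t$.

\bigskip

\emph{Step 2. Its signature.} Put
\[
A=U\cap V_\Max,\qquad H=\{v_{i+1} : 1\le i<\ell,\ v_i\in V_\Max\}.
\]
Let $j=1$ if $v_\ell\in V_\Max$, and let $j=0$ otherwise. Then $|H|=|A|-j$, and the signature of $U$ is
\[
\bigl(A,\ \lambda(\one_H+j\cdot\one_{\{y\}})\bigr).
\]
Consider the sets
\[
A_1=A\cap H,\qquad A_2=A\setminus H,\qquad B=H\setminus A .
\]
The sets $A_1$ and $A_2$ are disjoint subsets of $V_\Max$. Since $H\subseteq U$, the set $B$ is a subset of $V_\Min$. Finally, $|A_2|-|B|=|A|-|H|=j$. If $j=0$, the signature is determined by the triple $(A_1,A_2,B)$. If $j=1$, it is determined by this triple and by $y$.

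\bigskip

\emph{Step 3. Counting.} Let $N_j$ be the number of triples $(A_1,A_2,B)$ such that $A_1,A_2$ are disjoint subsets of $V_\Max$, $B$ is a subset of $V_\Min$, and $|A_2|-|B|=j$. By Lemma~\ref{lem:key} and Step~2, there are at most $N_0+nN_1$ iterations. For every $z>0$,
\[
N_0+zN_1\le\sum_{j\in\mathbb{Z}}N_jz^j=(2+z)^{n_1}(1+1/z)^{n_2}.
\]
For $z=1/\varphi$ we have $2+z=1+1/z=\varphi^2$, so the right-hand side equals $\varphi^{2n}$. Therefore
\[
N_0+nN_1\le n\varphi\,(N_0+N_1/\varphi)\le n\cdot\varphi^{2n+1},
\]
as required.

\section{$n\cdot 2^n$ bound for mean payoff and its extension to ratios}
\label{sec:ratio}

In this section we prove Theorem~\ref{thm:ratio}. The mean payoff is the ratio payoff with $d\equiv1$, so we treat both at once. For a cycle $C$ we write $w(C)$ and $d(C)$ for the sums of $w$ and $d$ over its edges, and we put $\rho(C)=w(C)/d(C)$.

We recall the algorithm in Subsection~\ref{subsec:ratio_alg} and verify properties \textbf{(P1)}--\textbf{(P3)} for it in Subsection~\ref{subsec:ratio_prop}. In Subsection~\ref{subsec:newton} we prove a substitute for Lemma~\ref{lem:once}. A common variant of the algorithm is discussed in Subsection~\ref{subsec:variant}.

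\subsection{The algorithm}
\label{subsec:ratio_alg}

We use the lexicographic form of the algorithm, as in~\cite{hz,asadi} for the mean payoff. The value of a state is now a pair $X_t(v)=(g_t(v),h_t(v))$, and pairs are compared lexicographically. For an edge $e$ define
\[
f_e(g,h)=\bigl(g,\ w(e)-g\cdot d(e)+h\bigr).
\]
This map is increasing in the lexicographic order. The values of $\sigma_t$ are a solution of
\[
X_t(v)=f_e(X_t(u)),\qquad\text{where } e=\sigma_t(v)\text{ leads to } u .
\]
Thus $g_t(v)$ is the ratio $\rho(C)$ of the cycle $C$ that $\sigma_t$ reaches from $v$, and $h_t$ is determined up to one additive constant per cycle. We allow any choice of these constants such that $h_t=h_{t-1}$ on every cycle common to $\sigma_t$ and $\sigma_{t-1}$. For example, one can set $h_t=0$ at the least state of each cycle.

For an edge $e$ leading to $u$ put $Q_t(e)=f_e(X_t(u))$. With these $X_t$ and $Q_t$ we run Algorithm~\ref{alg}. Inequality \eqref{eq:max} holds as before, and it is strict exactly at the switched states. New cycles are defined as in Section~\ref{sec:dmdp}.

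\subsection{Properties of new cycles}
\label{subsec:ratio_prop}

\begin{lemma}
\label{lem:newcycle}
Assume that iteration $t$ creates a cycle $C$ whose set of states is $U$. Then $g_{t-1}$ is equal to some constant $\mu$ on $U$, and
\begin{enumerate}[label=\textbf{(\alph*)}]
\item $\rho(C)>\mu$;
\item $w(C)-\mu d(C)\ge w(C')-\mu d(C')$ for every cycle $C'$ whose set of states is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be an edge of $C$ from $v$ to $u$. The first coordinates in \eqref{eq:max} give $g_{t-1}(u)\ge g_{t-1}(v)$. Going around $C$, we see that $g_{t-1}$ is a constant $\mu$ on $U$.

The second coordinates in \eqref{eq:max} now give
\[
w(e)-\mu d(e)+h_{t-1}(u)\ge h_{t-1}(v),
\]
with strict inequality if $v$ is switched. At least one state of $C$ is switched. Summing over $C$, we get $w(C)-\mu d(C)>0$, which is \textbf{(a)}.

Next, let $e'$ be the edge of $C'$ that starts at $v$, and let it lead to $u'\in U$. Both $Q_{t-1}(e)$ and $Q_{t-1}(e')$ have first coordinate $\mu$, and $Q_{t-1}(e)\ge Q_{t-1}(e')$. Hence
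\[
w(e)-\mu d(e)+h_{t-1}(u)\ge w(e')-\mu d(e')+h_{t-1}(u').
\]
When we sum over $v\in U$, each side contains every term $h_{t-1}(x)$, $x\in U$, exactly once. This gives \textbf{(b)}.
\end{proof}

Properties \textbf{(P1)} and \textbf{(P3)} hold by the definition of the values. Let us check \textbf{(P2)}. On the cycles of $\sigma_t$ we have $X_t\ge X_{t-1}$: for new cycles by Lemma~\ref{lem:newcycle}\textbf{(a)}, and for the others by \textbf{(P3)}. Further, let $e=\sigma_t(v)$ lead to a state $u$ with $X_t(u)\ge X_{t-1}(u)$. Then
\begin{equation}
\label{eq:propagate}
X_t(v)=f_e(X_t(u))\ge f_e(X_{t-1}(u))=Q_{t-1}(\sigma_t(v))\ge X_{t-1}(v).
\end{equation}
By induction on the distance to a cycle of $\sigma_t$, we get $X_t\ge X_{t-1}$ everywhere. So \eqref{eq:propagate} holds for every $v$, and together with \eqref{eq:max} it gives \textbf{(P2)}.

Consequently, Lemma~\ref{lem:often} and the bound \eqref{eq:total} remain valid.

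\subsection{How many cycles are created on one set}
\label{subsec:newton}

We need the following lemma of Goemans, published in~\cite{radzik}.

\begin{lemma}
\label{lem:goemans}
Let $c\in\mathbb{R}^N$, $N\ge2$, and let $x_1,\ldots,x_j\in\{-1,0,1\}^N$ satisfy $0<\langle x_{i+1},c\rangle\le\langle x_i,c\rangle/2$ for all $i<j$. Then $j=O(N\log N)$.
\end{lemma}

It is usually stated for $c\ge0$. The general case follows by changing the signs of some coordinates in $c$ and in all $x_i$.

\begin{lemma}
\label{lem:newton}
Let $U\subseteq V$ be non-empty. The number of iterations that create a cycle whose set of states is $U$ is at most $1$ for the mean payoff, and it is $O(m^2\log m)$ for the ratio payoff.
\end{lemma}

The proof follows the analysis of Newton's method in~\cite{radzik}, with the refinement of Wang et al.~\cite{wyz}. Our iterates may run ahead of Newton's, so we give the details.

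\begin{proof}
Let $C_1,C_2,\ldots$ be these cycles in the order of creation, and let $\mu_1,\mu_2,\ldots$ be the constants from Lemma~\ref{lem:newcycle}. Put
\[
\rho_i=\rho(C_i),\qquad d_i=d(C_i)>0,\qquad a_i=w(C_i)-\mu_id_i=(\rho_i-\mu_i)d_i>0 .
\]
Right after $C_i$ is created, the first coordinate of the value equals $\rho_i$ on $U$, and it never decreases afterwards. Hence $\mu_i<\rho_i\le\mu_{i+1}$, and in particular $\mu_{i+1}-\mu_i\ge a_i/d_i$. By Lemma~\ref{lem:newcycle}\textbf{(b)},
\begin{equation}
\label{eq:newton}
a_i\ge w(C_{i+1})-\mu_id_{i+1}=a_{i+1}+(\mu_{i+1}-\mu_i)d_{i+1}\ge a_{i+1}+a_i\cdot\frac{d_{i+1}}{d_i}.
\end{equation}
So $a_{i+1}/a_i+d_{i+1}/d_i\le1$, and therefore
\[
d_{i+1}<d_i,\qquad a_{i+1}d_{i+1}\le a_id_i/4 .
\]
For the mean payoff all $d_i$ are equal to $|U|$, so the cycle $C_2$ cannot exist. This proves the first claim.

For the second claim consider
\[
y_i=w(C_{i+1})d(C_i)-w(C_i)d(C_{i+1})=(\rho_{i+1}-\rho_i)d_id_{i+1}.
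\]
On the one hand, $\rho_{i+1}-\rho_i\ge\rho_{i+1}-\mu_{i+1}=a_{i+1}/d_{i+1}$. Hence $y_i\ge a_{i+1}d_i\ge a_{i+1}d_{i+1}$. On the other hand, the first inequality in \eqref{eq:newton} gives $(\rho_{i+1}-\rho_i)d_{i+1}\le(\rho_{i+1}-\mu_i)d_{i+1}\le a_i$. Hence $y_i\le a_id_i$. Combining these estimates, we get
\[
0<y_{i+2}\le a_{i+2}d_{i+2}\le a_{i+1}d_{i+1}/4\le y_i/4 .
\]
Each $y_i$ is a linear combination of the $m^2$ numbers $w(e)d(e')$, where $e$ and $e'$ are edges, with coefficients in $\{-1,0,1\}$. It remains to apply Lemma~\ref{lem:goemans} to $y_1,y_3,y_5,\ldots$ with $N=m^2$.
\end{proof}

For the mean payoff Lemma~\ref{lem:newton} replaces Lemma~\ref{lem:once}, so the proofs of Theorems~\ref{thm:main} and~\ref{thm:degree} go through unchanged. For the ratio payoff it gives $K=O(2^nm^2\log m)$, and we apply \eqref{eq:total}. This proves Theorem~\ref{thm:ratio}.

\subsection{What if the two coordinates are improved separately?}
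\label{subsec:variant}

In~\cite{cochet,puterman} there are two kinds of iterations. If some state $v$ has an edge to a state $u$ with $g_{t-1}(u)>g_{t-1}(v)$, then only such states are switched, each to an edge whose endpoint has the largest $g_{t-1}$. Otherwise the iteration is as in Subsection~\ref{subsec:ratio_alg}. For this variant our bounds hold with an extra factor of $n^2$.

Indeed, consider an iteration of the first kind. The function $g_{t-1}$ does not decrease along the edges of $\sigma_t$, and it strictly increases along the switched edges. So this iteration creates no cycle. By the induction based on \eqref{eq:propagate}, we still have $X_t\ge X_{t-1}$, and $g_t>g_{t-1}$ at the switched states. Thus Lemma~\ref{lem:newton} and the bounds on $K$ are unaffected.

Now take a block of consecutive iterations that create no cycle. During this block every $g_t(v)$ is the ratio of one of at most $n$ cycles present at its beginning. Hence the block has at most $n(n-1)$ iterations of the first kind. By the proof of Lemma~\ref{lem:often}, it does not contain $n$ consecutive iterations of the second kind. So its length is less than $n^3$, and the run has fewer than $n^3(K+1)$ iterations.

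\section{Discussion}

We have determined the worst case of Howard's algorithm on DMDPs up to the constant in the exponent. We do not know this constant: for discounted DMDPs it lies between $1/118$ and $1$. To lower the base, one would have to use more than the fact that each created cycle has the largest reward among the permutations of its states. For example, on the states $1,\ldots,n$ give the edge $(i,j)$ reward $0$ if $i<j$ and reward $-1$ otherwise. Then for each of the $2^n-1$ non-empty sets the unique best permutation is a single cycle, namely the increasing one.

One can also let each edge of a DMDP have its own discount factor. If there are only $c$ distinct factors, then there are at most $cn$ transition vectors, and Theorem~\ref{thm:stoch}\textbf{(a)} gives $(e(c+1))^n$ iterations. When all factors are distinct, the cancellation in Lemma~\ref{lem:key} no longer occurs. We do not know whether a $2^{O(n)}$ bound holds in that case.

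Finally, our proofs use that all states choose a best action with respect to the \emph{same} vector of values. They do not cover rules that switch only some of the improvable states, which the bounds of Goenka et al.~\cite{goenka} do cover. Nor do they cover implementations that update the values in the middle of an iteration.

\end{document}
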